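# Index of a matrix and the optimal number of Fresnel integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\lambda$-index $\mathcal N(\lambda)$ of an $N\times N$ real symmetric matrix counts its eigenvalues below $\lambda$. Vivo showed that its usual representation by Fresnel integrals only yields an equation that may have several solutions. We give an explicit formula, built from $\lceil N/4\rceil$ Fresnel integrals and principal logarithms, that returns the index of every matrix at every threshold. We then prove that this number is optimal, even among Gaussian integrals of any dimension whose coefficients are arbitrary rational functions of the entries. With $k$ such integrals, the smallest worst-case error is exactly $\frac12\max(N-4k,0)$. Finally, we prove a dichotomy: a function of the index either depends only on its residue modulo 4, in which case one integral suffices, or it requires a number of integrals proportional to $N$.

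## 1. The question

Let $\mathbf M$ be a real symmetric $N\times N$ matrix with eigenvalues $\lambda_1,\dots,\lambda_N$, and let $\mathcal N(\lambda)=\#\{k:\lambda_k<\lambda\}$. Can $\mathcal N(\lambda)$ be written exactly in terms of Gaussian integrals that involve only the entries of $\mathbf M$? If so, how many integrals does it take? Such representations are the starting point of replica calculations of the index of random matrices [2–5].

Write $\mathbf M_n$ for the upper left $n\times n$ block of $\mathbf M$. For $\epsilon>0$, define

$$
Z_n(\lambda,\epsilon)=\int_{\mathbb R^n}\frac{\mathrm d\mathbf x}{(2\pi)^{n/2}}\exp\Big[-\frac{\mathrm i}{2}\mathbf x^T\big((\lambda-\mathrm i\epsilon)\mathbf 1-\mathbf M_n\big)\mathbf x\Big],\qquad Z_0=1. \tag{1}
$$

Throughout, $\mathrm{Log}$, $\mathrm{Arg}$ and square roots take their principal values. An integral and its complex conjugate count as one.

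### 1.1 Problem n. 1: uniqueness

Vivo [1] showed that $\mathrm{Log}\,\overline{Z_N}-\mathrm{Log}\,Z_N$ does not give the index, and derived a self-consistency equation for $\mathcal N(\lambda)$ instead. The equation assumes that $\lambda$ is not an eigenvalue and that certain floor functions have non-integer arguments. Since the phase of $Z_N$ tends to $\exp[\mathrm i\pi(N-2\mathcal N)/4]$, it fixes the index only modulo 4.

Theorem 1 removes the ambiguity and both assumptions, using $\lceil N/4\rceil$ of the integrals (1). It is an elementary relative of Jacobi's rule, which counts sign changes in the $N$ leading principal minors when none of them vanishes (see [6]).

### 1.2 Problem n. 2: the number of integrals

One may still hope that a few better-chosen integrals would suffice, perhaps with several energies, auxiliary variables or Grassmann fields. Our main results, Theorems 2 and 3, rule this out and determine the exact number needed.

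The closest lower bounds we know concern *signs*. Rabin's theorem on simultaneous positivity [7] and the theory of fans in real algebraic geometry [8] show that $N$ polynomial sign conditions are needed to describe an orthant of $\mathbb R^N$. These bounds do not cover our problem. A formula may use the full value of each integral and take a limit in $\epsilon$. Moreover, a Gaussian integral selects a branch of a square root, and this extra information does bring the count below $N$.

## 2. Nested Fresnel integrals

As a warm-up, we recall a standard fact about Gaussian elimination.

**Lemma 1.** *Let $\mathbf Q$ be a complex symmetric $m\times m$ matrix with $\mathrm{Re}\,\mathbf Q$ positive definite. Its pivots $\kappa_j=\det\mathbf Q_j/\det\mathbf Q_{j-1}$ have positive real parts, and*

$$
\int_{\mathbb R^m}\mathrm d\mathbf x\,\mathrm e^{-\mathbf x^T\mathbf Q\mathbf x/2}=(2\pi)^{m/2}\prod_{j=1}^m\kappa_j^{-1/2}. \tag{2}
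$$

*Proof.* Clearly $\kappa_1=Q_{11}$ has positive real part. Integrating over $x_1$ gives $\sqrt{2\pi}\,\kappa_1^{-1/2}$ and replaces $\mathbf Q$ by its Schur complement $\mathbf Q'$. For real $\mathbf v\neq0$, choose $w_1\in\mathbb C$ so that $\mathbf w=(w_1,\mathbf v)$ satisfies $\mathbf Q\mathbf w=(0,\mathbf Q'\mathbf v)$. Then

$$
\mathrm{Re}\,\mathbf v^T\mathbf Q'\mathbf v=\mathrm{Re}\,\mathbf w^\dagger\mathbf Q\mathbf w=\mathbf w^\dagger(\mathrm{Re}\,\mathbf Q)\mathbf w>0,
$$

and induction applies. ∎

Each integration variable thus turns the phase by strictly less than $\pi/4$, so four variables can be added without reaching the branch cut. Put $n_j=\min(4j,N)$ and $w_j=Z_{n_j}/Z_{n_{j-1}}$, and define

$$
S(\lambda,\epsilon)=\frac N2+\frac1{\pi\mathrm i}\sum_{j=1}^{\lceil N/4\rceil}\big[\mathrm{Log}\,\overline{w_j}-\mathrm{Log}\,w_j\big]. \tag{3}
$$

**Theorem 1.** *For every real symmetric $\mathbf M$ and every real $\lambda$,*

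$$
\mathcal N(\lambda)=\lim_{\delta\to0^+}S(\lambda-\delta,\delta^2). \tag{4}
$$

*If $\lambda$ is not an eigenvalue, then also $\mathcal N(\lambda)=\lim_{\epsilon\to0^+}S(\lambda,\epsilon)$. In that case $\mathcal N(\lambda)$ is the integer nearest to $S(\lambda,\epsilon)$ whenever $0<\epsilon\le[N+\mathrm{Tr}(\mathbf M-\lambda)^{-2}]^{-1}$.*

*Proof.* Apply Lemma 1 to $\mathbf Q=\epsilon-\mathrm i(\mathbf M-\lambda)$ and its leading blocks. This gives $Z_n=\prod_{l\le n}\kappa_l^{-1/2}$. Each $w_j$ is therefore a product of at most four numbers with arguments in $(-\pi/4,\pi/4)$. It lies off the cut, and

$$
\sum_j\mathrm{Arg}\,w_j=-\frac12\sum_{l=1}^N\mathrm{Arg}\,\kappa_l .
$$

Both $\sum_l\mathrm{Arg}\,\kappa_l$ and $\sum_k\mathrm{Arg}(\epsilon-\mathrm i(\lambda_k-\lambda))$ are arguments of $\det\mathbf Q$. Both are continuous in $\mathbf M$ and vanish at $\mathbf M=\lambda\mathbf 1$, so they are equal. Hence

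$$
S(\lambda,\epsilon)=\sum_{k=1}^N\Big[\frac12-\frac1\pi\arctan\frac{\lambda_k-\lambda}{\epsilon}\Big]. \tag{5}
$$

The quotient $(\lambda_k-\lambda+\delta)/\delta^2$ tends to $-\infty$ if $\lambda_k<\lambda$ and to $+\infty$ otherwise. This proves (4). If $\lambda$ is not an eigenvalue, (5) gives

$$
|S(\lambda,\epsilon)-\mathcal N(\lambda)|\le\frac\epsilon\pi\sum_k\frac1{|\lambda_k-\lambda|}\le\frac{\epsilon}{2\pi}\big[N+\mathrm{Tr}(\mathbf M-\lambda)^{-2}\big],
$$

which proves the remaining claims. ∎

**Example 1.** Take $\lambda=0$ and

$$
\mathbf M=\begin{pmatrix}-1&0.1\\0.1&-4\end{pmatrix}\oplus\mathrm{diag}(-5,-8,-2).
$$

For this matrix, the equation of [1] cannot decide between $\mathcal N=1$ and $\mathcal N=5$. As $\epsilon\to0^+$, the pivots tend to $\mathrm i,\ 3.99\mathrm i,\ 5\mathrm i,\ 8\mathrm i,\ 2\mathrm i$ from the right half-plane. Thus $\mathrm{Arg}\,w_1\to-\pi$ and $\mathrm{Arg}\,w_2\to-\pi/4$, and (3) gives $\mathcal N(0)=\frac52+2+\frac12=5$.

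**Example 2.** Take $N=5$, $\theta=2\pi/5$ and $\mathbf M=(\lambda\pm\epsilon\tan\theta)\mathbf 1$. The two matrices have indices $0$ and $5$, yet both give $Z_5=-(\cos\theta/\epsilon)^{5/2}$. We now show that indistinguishable pairs occur for every list of integrals that is too short.

## 3. General Gaussian integrals

Fix $N$ and $\lambda$. Call a function of $(\mathbf M,\epsilon)$ *admissible* if, near $(\lambda\mathbf 1,0)$, it is a quotient of convergent power series. Every rational function is admissible, whatever its degree. We allow four kinds of *ingredients*, and give each a weight.

- **Weight 1:** a real admissible function, such as a minor or the trace of a power.
- **Weight 2:** a complex admissible function, such as $\det(\mathbf M-\lambda+\mathrm i\epsilon)$ or a Grassmann integral with admissible coefficients.
- **Weight 3:** a Fresnel integral with its regulator removed,
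$$\lim_{\eta\to0^+}\int_{\mathbb R^m}\mathrm d\mathbf x\,\mathrm e^{\mathrm i\mathbf x^T\mathbf B\mathbf x/2-\eta|\mathbf x|^2/2},$$
where $\mathbf B$ is real symmetric with admissible entries and $\det\mathbf B\not\equiv0$.
- **Weight 4:** a convergent integral
$$\int_{\mathbb R^m}\mathrm d\mathbf x\,P(\mathbf x)\,\mathrm e^{-\mathbf x^T\mathbf Q\mathbf x/2},$$
where the polynomial $P$ and the symmetric matrix $\mathbf Q$ have complex admissible coefficients, and $\mathrm{Re}\,\mathbf Q$ is positive definite for almost every $(\mathbf M,\epsilon)$ with $\epsilon>0$.

The dimensions $m$ are arbitrary. The integrals (1) have weight 4.

A *formula* consists of a fixed list $\mathbf D(\mathbf M,\epsilon)$ of ingredients and a family of real Borel functions $\Phi_\epsilon$. The latter may involve conjugation, logarithms on any branch, floors and case distinctions. If the list has $k_w$ ingredients of weight $w$, its total weight is

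$$
C=k_1+2k_2+3k_3+4k_4 .
$$

Given $h:\{0,\dots,N\}\to\mathbb R$, we say that the formula gives $h(\mathcal N)$ *within* $\Delta$ if

$$
\limsup_{\epsilon\to0^+}\big|\Phi_\epsilon(\mathbf D(\mathbf M,\epsilon))-h(\mathcal N(\lambda))\big|\le\Delta \tag{6}
$$

for almost every $\mathbf M$ in some neighbourhood of $\lambda\mathbf 1$. It is *exact* if $\Delta=0$. Any formula valid for all generic matrices meets this requirement.

The key step turns the analytic problem into one about polynomials over the two-element field $\mathbb F_2$. For $b\in\{0,1\}^N=\mathbb F_2^N$, let $|b|$ be the number of ones.

**Proposition.** *For every list $\mathbf D$ of weight $C$ there is a map $p=(p_1,\dots,p_s):\mathbb F_2^N\to\mathbb F_2^s$, with $s\le C$, $\deg p_j\le2$ and $\sum_j\deg p_j\le C$, that has the following property.*

*Whenever $p(b)=p(b')$, there are a ball $U$ of matrices of index $|b|$ and a bounded open set $U'$ of matrices of index $|b'|$, both arbitrarily close to $\lambda\mathbf 1$, and smooth injections $T_\epsilon:U\to U'$, such that*

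$$
\mathbf D(T_\epsilon\mathbf M,\epsilon)=\mathbf D(\mathbf M,\epsilon) \tag{7}
$$

*for all $\mathbf M\in U$ and all small $\epsilon>0$. The Jacobians of $T_\epsilon$ are bounded away from zero, uniformly in $\epsilon$.*

The proof is in Appendices A and B. For any formula satisfying (6), it implies

$$
p(b)=p(b')\quad\Longrightarrow\quad\big|h(|b|)-h(|b'|)\big|\le2\Delta. \tag{8}
$$

Indeed, fix $\gamma>0$ and let $E_\epsilon\subset U\cup U'$ be the set on which the error exceeds $\Delta+\gamma$. Along a sequence $\epsilon\to0^+$, its volume tends to zero by dominated convergence. By the Jacobian bound, so does the volume of $T_\epsilon^{-1}E_\epsilon$. Hence for some $\epsilon$ and $\mathbf M\in U$, neither $\mathbf M$ nor $T_\epsilon\mathbf M$ lies in $E_\epsilon$. The formula returns the same number for both, so the difference in (8) is at most $2\Delta+2\gamma$. Now let $\gamma\to0$.

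**Theorem 2.** *Fix $k_1,k_2,k_3,k_4\ge0$. The smallest $\Delta$ within which a formula with these numbers of ingredients can give the index is*

$$
\Delta_{\min}=\tfrac12\max(N-C,0). \tag{9}
$$

*In particular, an exact formula exists if and only if*

$$
k_1+2k_2+3k_3+4k_4\ge N,
$$

*and the number of integrals in Theorem 1 is optimal. The condition $C\ge N$ is also necessary to decide whether $\mathcal N(\lambda)=0$, and to find $\mathcal N(\lambda)$ modulo any integer $m\ge3$ that is not a power of two.*

*Proof. Lower bounds.* We argue as in the Chevalley–Warning theorem. The indicator of a fibre $\{b:p(b)=v\}$ is $\prod_j(1+p_j(b)+v_j)$, which has degree at most $C$.

Take the fibre containing $b=0$, and expand its indicator as a multilinear polynomial in the variables $c_i=1+b_i$. This polynomial is nonzero. Among its monomials $\prod_{i\in I}c_i$, choose one with $I$ minimal under inclusion. Then $|I|\le C$, and the polynomial equals 1 when $c$ is the indicator vector of $I$. The fibre therefore contains some $b'$ with $|b'|\ge N-C$.

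By (8) with $h(j)=j$, we get $2\Delta\ge N-C$. If $C<N$, the same pair $0,b'$ excludes an exact formula for the indicator of $\mathcal N=0$.

If $C<N$, every fibre also has even size, because a polynomial of degree less than $N$ sums to zero over $\mathbb F_2^N$. An exact formula for $\mathcal N\bmod m$ would make each set $\{b:|b|\equiv a \pmod m\}$ a union of fibres, hence of even size. This says that $x^m-1$ divides $(1+x)^N$ in $\mathbb F_2[x]$. That is impossible if $m$ has an odd divisor $m'>1$, since $x^{m'}-1$ has $m'$ distinct roots in an algebraic closure.

*Upper bound.* Suppose that no leading principal minor of $\mathbf M-\lambda$ vanishes, which holds for almost every $\mathbf M$. Let $\nu_n$ be the $\lambda$-index of $\mathbf M_n$, and cap all block sizes below at $N$. Theorem 1 gives $\nu_{4k_4}$ from $k_4$ ingredients of weight 4. Cauchy interlacing gives

$$
\nu_n\le\nu_{n+w}\le\nu_n+w .
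$$

Once $\nu_n$ is known, one further ingredient of weight $w\le3$ determines $\nu_{n+w}$:

- For $w=1$, the sign of $\det(\mathbf M_{n+1}-\lambda)$ gives $\nu_{n+1}$ modulo 2.
- For $w=2$, the number $\det(\mathbf M_{n+1}-\lambda)+\mathrm i\det(\mathbf M_{n+2}-\lambda)$ allows two such steps.
- For $w=3$, the Fresnel integral with $\mathbf B=\mathbf M_{n+3}-\lambda$ gives $\nu_{n+3}$ modulo 4.

We thus obtain $\nu_{\min(C,N)}$. If $C<N$, interlacing shows that $\nu_C+(N-C)/2$ is within $(N-C)/2$ of the index. ∎

## 4. Partial information about the index

One integral gives the last two binary digits of the index. Could a few more give the third digit, or some other feature of it? They cannot.

**Theorem 3.** *Let $h:\{0,\dots,N\}\to\mathbb R$.*

1. *If $h(j+4)=h(j)$ for all $0\le j\le N-4$, a single Fresnel integral gives $h(\mathcal N)$ exactly.*
2. *Otherwise, every exact formula for $h(\mathcal N)$ has weight $C\ge N/65$.*

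The first part follows from the limiting phase of $Z_N$ recalled in Section 1.1. The second is proved in Appendix C, where we have not optimised the constant. The residue captured by the equation of [1] is therefore all the exact information that $o(N)$ Gaussian integrals can provide.

We add three remarks on the scope of these results.

**Diagonal disorder.** The lower bounds use only the existence of coordinates $t$ in which the coefficients are admissible and the index counts the negative numbers among $t_1,\dots,t_N$. Consider the Anderson family $\mathbf M=\mathbf H+\mathrm{diag}(v_1,\dots,v_N)$, with any fixed real symmetric $\mathbf H$. Setting $v_i=\lambda+1/t_i$, with $t_i$ small, gives such coordinates. All the lower bounds therefore hold for formulas with coefficients rational in $(v,\epsilon)$ that are only required to work for almost every $v\in\mathbb R^N$.

**Integer replicas.** Since $|Z_n|\le\epsilon^{-n/2}$, the moments

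$$
\Big\langle\prod_j Z_{n_j}^{\,a_j}\,\overline{Z_{n_j}}^{\,a'_j}\Big\rangle,\qquad a_j,a'_j=0,1,2,\dots,
$$

determine the joint law of the $Z_{n_j}$, by the Stone–Weierstrass theorem. Through (4), they determine the law of the index in every ensemble, with no continuation in the replica numbers. Conversely, take any $k<N/4$ integrals of weight 4 and a fixed small $\epsilon$. Apply (7) to the pair $0,b'$ above, with $\mathbf M$ uniform on a closed ball in $U$. Then $\mathbf M$ and $T_\epsilon\mathbf M$ have identical replica moments of all orders, although their indices are $0$ and at least $N-4k$.

**The hypotheses.** Some restriction on the ingredients is unavoidable, since the single function $\mathrm{Tr}\arctan((\mathbf M-\lambda)/\epsilon)$ gives the index. The list must also be fixed in advance. Otherwise, after seeing $\mathrm{Tr}[(\mathbf M-\lambda)^2+(\mathbf M-\lambda)^{-2}]$, one could choose a polynomial in $\mathbf M$ whose trace rounds to the index. Admissible linear source terms, on the other hand, can only change the constants. Completing the square writes such an integral through one ingredient of weight 4 and one of weight 2.

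## 5. Summary

Equations (3)–(4) give the index of every real symmetric matrix through $\lceil N/4\rceil$ convergent Fresnel integrals, with no spurious solutions and no excluded thresholds. No shorter list of Gaussian integrals of the kinds in Section 3 suffices. A real determinant, a complex determinant, an unregularised Fresnel integral and a convergent one each reduce the range of uncertainty by exactly one, two, three and four units, respectively. With $o(N)$ ingredients, only functions of the residue modulo 4 can be found exactly.

The lower bounds concern formulas valid for almost every matrix. They do not estimate the probability of failure in a given ensemble, and they do not decide the validity of large-$N$ replica-symmetric calculations.

## Appendix A. Monomial coordinates

A *germ* is a quotient of convergent power series at $0\in\mathbb R^d$. A *Laurent series* is a germ $y^au(y)$ with $a\in\mathbb Z^d$ and $u$ a convergent series. It is called *monomial* if it can be so written with $u(0)\ne0$. A *chart* is a map $t=\varphi(y)$ of the form

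$$
t_i=u_i(y)\,y_i\prod_{j<i}y_j^{2m_{ij}}, \tag{A.1}
$$

where the $m_{ij}$ are non-negative integers and the $u_i$ are real convergent series with $u_i(0)>0$. Near the origin, a chart preserves the sign of every coordinate. Compositions of charts are charts, and monomial germs remain monomial under a chart.

The next lemma is an elementary form of local monomialisation. See Cutkosky [9] for the general theory.

**Lemma 2.** *Let $f_1,\dots,f_r$ be real germs and $g_1,\dots,g_m$ nonzero complex germs. There are a chart $\varphi$ and a subspace $W\subset\mathbb Q^d$ of dimension at most $r$ such that every $f_j\circ\varphi$ is a Laurent series with all exponents in $W$, and every $g_j\circ\varphi$ is monomial.*

*Proof.* We first make one nonzero convergent series $g$ monomial. By Dickson's lemma, its exponents have finitely many coordinatewise minimal elements, and every exponent dominates one of them. Let $a$ be the least of these in the lexicographic order that compares the last coordinate first.

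For an even integer $E>0$, use the chart $t_i=\prod_{j\le i}y_j^{E^{i-j}}$. It acts on exponents by the invertible linear map

$$
c\mapsto c',\qquad c'_j=\sum_{i\ge j}E^{i-j}c_i .
$$

If $c$ is another minimal exponent minus $a$, its last nonzero entry is positive. For large $E$, the vector $c'$ is then nonzero with non-negative entries. The same holds for every nonzero $c$ with non-negative entries. So $g$ becomes monomial.

Repeating this for numerators and denominators makes any finite set of nonzero germs monomial. These substitutions act linearly on exponents, so they preserve the property of having exponents in a subspace of given dimension.

We now treat the $f_j$ by induction. Suppose that $f_1,\dots,f_{j-1}$ have exponents in $W$, with $\dim W\le j-1$. Make the denominator of $f_j$ monomial, and transform $W$ accordingly. Split the resulting Laurent series as $f_j=f'+f''$, where $f'$ collects the terms with exponents in $W$. If $f''=0$, this step is complete.

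Otherwise, a further substitution gives $f''=\alpha\,y^au(y)$, with $\alpha\neq0$ real, $u$ real, $u(0)=1$ and $a\notin W$. Choose $\xi\in\mathbb Q^d$ orthogonal to $W$ with $\xi\cdot a=1$, and set

$$
z_i=y_i\,u(y)^{\xi_i}.
$$

This map is analytically invertible at $0$. Its inverse, $y_i=z_i\,u(y(z))^{-\xi_i}$, is a chart. We have $z^c=y^c$ for $c\in W\cap\mathbb Z^d$, and $z^a=y^au(y)$. Thus $f_1,\dots,f_{j-1}$ and $f'$ keep their expansions, while $f''=\alpha z^a$. Replace $W$ by $W+\mathbb Qa$.

After all the $f_j$ have been treated, make the $g_j$ monomial by the substitutions of the first part. ∎

## Appendix B. Proof of the Proposition

We compare the $2^N$ sign patterns that meet at a corner, as in the theory of fans [8]. Step 3 extends to convergent complex integrals the classical fact that the phase of a Fresnel integral is governed by a linear and a quadratic invariant, the discriminant and the Hasse invariant [10].

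**Step 1: coordinates.** Put $d=N(N+1)/2+1$ and $t_d=\epsilon$, and write

$$
\mathbf M=\lambda\mathbf 1+\mathbf L\,\mathrm{diag}(t_1,\dots,t_N)\,\mathbf L^T,
$$

where $\mathbf L$ is unit lower triangular with free entries $t_{N+1},\dots,t_{d-1}$. Where $t_1\cdots t_N\ne0$, this is a change of coordinates, inverted by Gaussian elimination. By Sylvester's law of inertia, the index is the number of negative $t_i$ with $i\le N$. Admissible functions become germs in $t$.

Every integral $Z$ in the list has the form

$$
Z=R\prod_j\kappa_j^{-1/2},\qquad \mathrm{Re}\,\kappa_j\ge0, \tag{B.1}
$$

where $R$ and the nonzero $\kappa_j$ are germs. For weight 4, this follows from Lemma 1 and Wick's theorem. For weight 3, diagonalise $\mathbf B$ over the field of real germs, as $\mathbf G^T\mathbf B\mathbf G=\mathrm{diag}(\beta_j)$ with $\det\mathbf G=1$. The integral equals $(2\pi)^{m/2}|\det\mathbf B|^{-1/2}\mathrm e^{\mathrm i\pi\,\mathrm{sig}(\mathbf B)/4}$, where sig is the signature. This is (B.1) with $\kappa_j=-\mathrm i\beta_j$. We discard integrals with $R\equiv0$.

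Let $f_1,\dots,f_r$ be the following real germs:

- each ingredient of weight 1;
- the real and imaginary parts of each ingredient of weight 2;
- $\det\mathbf B$ for each ingredient of weight 3;
- the real and imaginary parts of $Z^2$ for each ingredient of weight 4.

Their values determine all ingredients of weights 1 and 2, and the square of every integral. Moreover,

$$
r+2(k_3+k_4)\le C. \tag{B.2}
$$

Apply Lemma 2 to $f_0=t_d,f_1,\dots,f_r$, so that $\dim W\le r+1$. As the $g_j$, take the nonzero numerators and denominators of all germs occurring above and of the leading principal minors of each $\mathrm{Re}\,\mathbf Q$. For small $\rho$, none of these vanishes when $0<|y_i|<\rho$ for all $i$.

If $\mathbf A$ is the unit triangular matrix of exponents in (A.1), then

$$
\det\frac{\partial t}{\partial y}=\det\big(A_{ij}+y_j\partial_j\ln u_i\big)\prod_i\frac{t_i}{y_i}. \tag{B.3}
$$

For small $\rho$, this is nonzero whenever $y_1\cdots y_{d-1}\ne0$, even if $y_d=0$. The minors of $\mathrm{Re}\,\mathbf Q$ have constant sign on each orthant and are positive almost everywhere on $y_d>0$. Hence all ingredients are defined, and (B.1) holds, throughout the orthants with $y_d>0$.

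Let $\sigma_b$ reverse the signs of those $y_i$, $i\le N$, for which $b_i=1$. For $y\in(0,\rho)^d$, the point $\varphi(\sigma_by)$ has index $|b|$ and $\epsilon>0$. We write $a\cdot b=\sum_{i\le N}a_ib_i$.

**Step 2: linear conditions.** The lattice $\Lambda=W\cap\mathbb Z^d$ has rank at most $r+1$. Send $a\in\Lambda$ to the linear form $b\mapsto a\cdot b \bmod 2$. This map factors through $\Lambda/2\Lambda$.

By (A.1), $f_0\circ\varphi$ contains an exponent whose last entry is 1 and whose other entries are even. This exponent lies in $\Lambda$, is nonzero in $\Lambda/2\Lambda$, and gives the zero form. So the forms span a space of dimension at most $r$. Include a basis of this space among the $p_j$.

If these forms agree at $b$ and $b'$, every monomial with exponent in $\Lambda$ agrees at $\sigma_by$ and $\sigma_{b'}y$. So do $\epsilon,f_1,\dots,f_r$. Only the signs of the integrals remain to be matched.

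**Step 3: one quadratic condition for each integral.** In (B.1), write

$$
R=c_0y^{a_0}(1+O(y)),\qquad\kappa_j=c_jy^{a_j}(1+O(y)),
$$

with nonzero constants $c_j$. Suppose that $j\ge1$ and that $a_j\cdot b$ is odd for some $b$. The condition $\mathrm{Re}\,\kappa_j\ge0$ then forces both $\mathrm{Re}\,c_j\ge0$ and $\mathrm{Re}(-c_j)\ge0$. So $c_j=\mathrm i\tau_j|c_j|$ with $\tau_j=\pm1$, and

$$
(-c_j)^{-1/2}\big/c_j^{-1/2}=\mathrm i^{\tau_j}.
$$

For the other $j\ge1$, set $\tau_j=0$. The square of an integer is $0$ or $1$ modulo 4 according to its parity. Therefore, as $y\to0$ in $(0,\rho)^d$,

$$
\frac{Z(\varphi(\sigma_by))}{Z(\varphi(y))}\to\mathrm i^{\,q(b)},\qquad q(b)=2a_0\cdot b+\sum_{j\ge1}\tau_j(a_j\cdot b)^2. \tag{B.4}
$$

Expanding the squares gives

$$
q(b)\equiv\sum_i\alpha_ib_i+2\sum_{i<l}\alpha_{il}b_ib_l\pmod4,
$$

with non-negative integer coefficients. The second binary digit of an integer $x\ge0$ is $\binom x2\bmod 2$. The second digit of $q(b)\bmod4$ is thus

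$$
p_Z(b)=\sum_i\binom{\alpha_i}2b_i+\sum_{i<l}(\alpha_i\alpha_l+\alpha_{il})\,b_ib_l\pmod2 .
$$

This polynomial has degree at most two. Include it among the $p_j$, for each integral $Z$. By (B.2), both the number of the $p_j$ and the sum of their degrees are at most $C$.

Now suppose that $p(b)=p(b')$. By Step 2, the ratio $Z(\varphi(\sigma_{b'}y))/Z(\varphi(\sigma_by))$ equals $\pm1$. It is continuous on the connected box $(0,\rho)^d$, so it is constant. By (B.4), it equals $\mathrm i^{\,q(b')-q(b)}$. Hence $q(b)$ and $q(b')$ have the same parity. Their second digits agree too, so the ratio is 1. We have proved that

$$
(\mathbf D,\epsilon)(\varphi(\sigma_by))=(\mathbf D,\epsilon)(\varphi(\sigma_{b'}y))\qquad\text{for all }y\in(0,\rho)^d. \tag{B.5}
$$

**Step 4: the maps $T_\epsilon$.** Choose $y^*$ with $y_d^*=0$ and its other coordinates in $(0,\rho)$. By (B.3), the map

$$
T=\varphi\circ\sigma_{b'}\sigma_b\circ\varphi^{-1}
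$$

is a diffeomorphism between neighbourhoods of $\varphi(\sigma_by^*)$ and $\varphi(\sigma_{b'}y^*)$. By (B.5), for $\epsilon>0$ it has the form $(\mathbf M,\epsilon)\mapsto(T_\epsilon\mathbf M,\epsilon)$ and satisfies (7).

The Jacobian of $T_\epsilon$ equals that of $T$, which is bounded away from zero on a small compact neighbourhood. Restricting to such a neighbourhood gives $U$ and $U'$. Both approach $\lambda\mathbf 1$ as $\rho\to0$. ∎

## Appendix C. Proof of Theorem 3

We use two tools from Boolean complexity: the squaring method for correlation bounds (see [11]), and shifts of periodic symmetric functions (see [12]).

Suppose that $h(j_0)\neq h(j_0+4)$ and that an exact formula of weight $C$ exists. By (8), $h(|b|)$ depends only on $p(b)$. Replace $h$ by the indicator of $\{j:h(j)=h(j_0)\}$. Then

$$
h(|b|)=G(p(b))\qquad\text{for some }G:\mathbb F_2^s\to\{0,1\}. \tag{C.1}
$$

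**Step 1: periodicity.** Writing $G$ as a multilinear polynomial shows that (C.1) has degree at most $C$ over $\mathbb F_2$. Being symmetric, it is a combination of elementary symmetric polynomials. Thus

$$
h(j)\equiv\sum_{n\le C}c_n\binom jn\pmod2 .
$$

Use this expression to extend $h$ to all $j\ge0$, with values in $\{0,1\}$. By Lucas' theorem, the least power of two exceeding $C$ is a period. The least period $\ell$ is therefore a power of two, and $8\le\ell\le2C$. In particular $C\ge4$.

**Step 2: a large Fourier coefficient.** For a primitive $\ell$-th root of unity $\omega$, put

$$
H(\omega)=\sum_{j=0}^{\ell-1}h(j)\,\omega^j=\sum_{j=0}^{\ell/2-1}\big[h(j)-h(j+\ell/2)\big]\omega^j .
$$

Then $|H(\omega)|\le\ell/2$. Also $H(\omega)\ne0$, because $\ell/2$ is not a period and the minimal polynomial of $\omega$ is $x^{\ell/2}+1$. The product of $H(\omega)$ over all primitive roots is the norm of a nonzero algebraic integer, so its modulus is at least 1.

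At least half of the primitive roots lie at angular distance at least $\pi/8$ from $\{\pm1,\pm\mathrm i\}$. Indeed, all of them do for $\ell=8,16$, and exactly half do for $\ell\ge32$. One of these roots, say $\omega=\mathrm e^{\mathrm i\theta}$, must therefore satisfy

$$
|H(\omega)|\ge2/\ell\ge1/C. \tag{C.2}
$$

**Step 3: a correlation bound.** Let $g$ have degree at most two on $\mathbb F_2^m$, and let $\langle\cdot\rangle$ denote uniform averages. Then

$$
\big|\langle(-1)^{g(b)}\omega^{|b|}\rangle_b\big|^2=\Big\langle\big\langle(-1)^{g(b+a)+g(b)}\,\omega^{|b+a|-|b|}\big\rangle_b\Big\rangle_a .
$$

For fixed $a$, the function $g(b+a)+g(b)$ is affine in $b$, so the inner average factorises over the coordinates. A coordinate with $a_i=0$ contributes a factor of modulus at most 1. A coordinate with $a_i=1$ contributes modulus $|\cos\theta|$ or $|\sin\theta|$, which is at most $\cos(\pi/8)$. Averaging over $a$ gives

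$$
\big|\langle(-1)^{g(b)}\omega^{|b|}\rangle_b\big|\le\Big(\frac{1+\cos(\pi/8)}2\Big)^{m/2}=\cos^m(\pi/16). \tag{C.3}
$$

**Step 4: comparison.** We may assume that $m=N-2C$ is positive. By periodicity,

$$
H(\omega)=\sum_{j=0}^{\ell-1}\omega^j\big\langle h(|b|+j)\,\omega^{|b|}\big\rangle_{b\in\mathbb F_2^m}.
$$

The function $h(|b|+j)$ is obtained from (C.1) by fixing the last $2C$ bits, with $j$ of them equal to 1. Expand $G$ in characters of $\mathbb F_2^s$. By Parseval's identity and the Cauchy–Schwarz inequality, the moduli of its coefficients sum to at most $2^{s/2}\le2^{C/2}$. Each character composed with $p$ is of the form $(-1)^g$ with $\deg g\le2$. So (C.2) and (C.3) give

$$
\frac1C\le2C\cdot2^{C/2}\cos^{N-2C}(\pi/16).
$$

Now $\cos(\pi/16)\le\mathrm e^{-\pi^2/512}<2^{-1/36}$, and $1+2\log_2C\le5C/4$ for $C\ge4$. Therefore

$$
N\le2C+36\Big(\frac C2+1+2\log_2C\Big)\le65\,C .\qquad∎
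$$
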